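\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Cellular resolutions for distance-hereditary graphs]{Minimal cellular resolutions of powers of edge ideals of distance-hereditary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engstr\"om and Nor\'en found minimal cellular resolutions for the powers of the edge ideal of a path. We extend their theorem to the ordinary and symbolic powers of the edge ideal of any distance-hereditary graph. This class contains all forests, block graphs and cographs. For each of the two kinds of powers, the cell complexes come from a single Morse matching on a cubical grid, which is optimal for every exponent and over every field. For forests we also determine the multigraded Betti numbers of all powers.
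\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolution of a monomial ideal need not be supported by a cell complex \cite{V}, and few families are known where this happens for every power. Engstr\"om and Nor\'en \cite{EN} proved that edge ideals of paths form such a family. Others are the squarefree ideals of projective dimension one \cite{Co} and the edge ideals of cochordal graphs, whose powers have linear quotients \cite{BDMS,BW}. For forests, Barile and Macchia \cite{BM} treated the first power. Two standard criteria for minimality, the Lyubeznik and bridge-friendly properties, hold for a higher power of a connected graph only if it has at most three vertices \cite{CHM}. Betti numbers of all powers have also been computed for some path ideals \cite{BCV1,BCV2} and for Ferrers and threshold graphs \cite{HV}, and there is a formula for the depth of the powers of any edge ideal \cite{WL}.

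Our construction has three steps. We begin with the unit cubes above the staircase of an ideal. They support a resolution in which the cells with a given label are the faces of an upper Koszul complex. By the discrete Morse theory of Batzies and Welker \cite{BW}, it is then enough to find optimal matchings on the upper Koszul complexes. Next, we show that such matchings exist if, after any sequence of links and deletions, some variable can always be exchanged for another. Finally, we find these pairs of variables by removing leaves and twins from the graph. To make this induction close, we pass from matchings in graphs to a factor problem with parity constraints.

The main result is Theorem~\ref{thm:main}: every ordinary and every symbolic power of the edge ideal of a distance-hereditary graph has a minimal cellular resolution, on a complex that does not depend on the field. The graph need not be bipartite or chordal. To our knowledge, both the existence of these resolutions and the field independence of the Betti numbers are new already for trees. In Theorems~\ref{thm:count} and~\ref{thm:series} we count the cells for all forests, which extends the computation for paths in \cite{EN}.

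\section{Preliminaries}

\subsection{Powers of edge ideals}

Let $G$ be a finite simple graph with vertex set $V$, let $\mathbf{k}$ be a field, and let $I_G\subseteq \mathbf{k}[x_v\mid v\in V]$ be generated by the $x_ux_v$ with $uv\in E(G)$. The \emph{symbolic power} $I_G^{(d)}$ is the intersection of the ideals $\langle x_v\mid v\in C\rangle^d$ over all vertex covers $C$. We write $\N=\{0,1,\ldots\}$, $|b|$ for the coordinate sum of a nonnegative vector, $\one_F$ for the indicator vector of $F$, and $F+i$ for $F\cup\{i\}$.

For $\omega\in\N^{E(G)}$, let $\omega(v)$ be the sum of $\omega$ over the edges at $v$. For $b\in\N^V$ put
\[
\nu(b)=\max\{|\omega| : \omega(v)\le b_v \text{ for all } v\},\qquad
\tau(b)=\min_{C}\sum_{v\in C}b_v,
\]
where $C$ runs over the vertex covers. Then $x^b\in I_G^d$ if and only if $\nu(b)\ge d$, and $x^b\in I_G^{(d)}$ if and only if $\tau(b)\ge d$. No exponent in a minimal generator of these two ideals exceeds $d$.

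The \emph{upper Koszul complex} of a monomial ideal $I$ in degree $a\in\N^V$ is
\[
K^a(I)=\{F\subseteq\supp a\mid x^{a-\one_F}\in I\}.
\]
By Theorem 1.34 of \cite{MS},
\begin{equation}\label{eq:koszul}
\beta_{i,a}(I)=\dim_{\mathbf{k}}\tilde H_{i-1}(K^a(I);\mathbf{k}).
\end{equation}
The void complex has no homology, while $\{\emptyset\}$ has homology in degree $-1$.

\subsection{Distance-hereditary graphs}

A graph is \emph{distance-hereditary} if distances in each connected induced subgraph agree with those in the whole graph. This property passes to induced subgraphs. Two vertices $u,v$ are \emph{twins} if they have the same neighbors outside $\{u,v\}$; they may or may not be adjacent. Bandelt and Mulder \cite{BaM} proved that the connected distance-hereditary graphs with at least two vertices are exactly those built from an edge by repeatedly adding a leaf or a twin. In particular, every nonempty distance-hereditary graph has an isolated vertex, a leaf, or a pair of twins.

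\subsection{Cellular resolutions and Morse matchings}

As in \cite{EN}, cellular resolutions are supported by CW-complexes in the sense of \cite{BW}. We identify monomials with their exponent vectors. Let $X$ be a finite regular CW-complex with monomials at its vertices, and label each cell by the least common multiple of the labels of its vertices. We use three standard facts.
\begin{itemize}
\item[(F1)] If the subcomplex $X_{\le a}$ of cells with label at most $a$ is empty or contractible for all $a$, then $X$ supports a resolution of the ideal generated by the vertex labels \cite{BS}.
\item[(F2)] If $X$ supports a resolution and $M$ is an acyclic matching in which matched cells have equal labels, then the Morse complex supports a resolution of the same ideal. Its cells correspond to the critical cells of $M$, with the same dimensions and labels \cite{BW}.
\item[(F3)] A union of acyclic matchings on the fibers of a poset map is acyclic \cite[Lemma 4.2]{J2}.
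\end{itemize}

Matchings on simplicial complexes may use the empty face. We call an acyclic matching on $\Delta$ \emph{optimal} if, for all $k$, the group $\tilde H_{k-1}(\Delta;\Z)$ is free and its rank is the number of critical faces with $k$ elements.

\section{A cubical complex supports a cellular resolution of $I$}

Eagon, Miller and Ordog \cite{EMO} assemble minimal resolutions algebraically from Koszul simplicial complexes. We need a cellular version of this idea.

\begin{definition}
Let $I$ be a nonzero monomial ideal whose minimal generators have all exponents at most $d$. The complex $Q_d(I)$ consists of the cubes of the unit grid on $[0,d]^V$ all of whose vertices $b$ satisfy $x^b\in I$. The vertex $b$ has label $x^b$.
\end{definition}

The label of the cube $[a-\one_F,a]$ is its top corner $a$, and its dimension is $|F|$. For $a\in\{0,\ldots,d\}^V$, this cube is in $Q_d(I)$ exactly when $F\in K^a(I)$. So the poset of cells with label $a$ is $K^a(I)$, including the empty face.

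\begin{proposition}\label{prop:cubes}
The complex $Q_d(I)$ supports a cellular resolution of $I$. If every $K^a(I)$ has an optimal matching, then some Morse complex of $Q_d(I)$ supports a minimal resolution of $I$ over every field.
\end{proposition}

\begin{proof}
The subcomplex $Q_d(I)_{\le a}$ is unchanged if each $a_v$ is replaced by $\min(a_v,d)$, so assume $a\in\{0,\ldots,d\}^V$. It is then the union of the boxes $[b,a]$ with $b\le a$ and $x^b\in I$. This set is empty or star-shaped about $a$, and (F1) applies.

By (F3), the optimal matchings on the fibers of the labeling form an acyclic matching. By (F2), its Morse complex supports a resolution of $I$. By \eqref{eq:koszul} and optimality, it has exactly $\beta_{i,a}(I)$ cells of dimension $i$ and label $a$, whatever the field. Hence the resolution is minimal.
\end{proof}

\section{Exchange pairs give optimal matchings}

\begin{definition}
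Let $W$ be a finite set and $f:2^W\to\Z$ a function. Two distinct elements $i,j\in W$ form an \emph{exchange pair} if
\[
f(F+i)-f(F+j),\qquad F\subseteq W\setminus\{i,j\},
\]
does not take both positive and negative values. A \emph{minor} of $f$ is a function $F\mapsto f(C\cup F)$ on $2^{W'}$, where $C$ and $W'$ are disjoint subsets of $W$. We say that $f$ has the \emph{exchange property} if every minor with $|W'|\ge2$ has an exchange pair.
\end{definition}

This way of comparing two elements is Isbell's desirability relation for simple games \cite{I}. The next two arguments follow familiar patterns: splitting at a vertex whose link lies in a cone, as for independence complexes \cite{A,E}, and reading a matching off a decision tree \cite{F,J1}.

If $f$ is order-reversing, then $\Delta_d(f)=\{F\mid f(F)\ge d\}$ is a simplicial complex for each integer $d$. To \emph{split} $f$ at $j$ is to form the two minors $f_0(F)=f(F)$ and $f_1(F)=f(F+j)$ on $W\setminus\{j\}$.

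\begin{lemma}\label{lem:split}
Let $f$ be order-reversing, and let $i\neq j$ satisfy $f(F+i)\ge f(F+j)$ for all $F\subseteq W\setminus\{i,j\}$. Split $f$ at $j$. For all $d$ and $k$, and with any coefficients, there is an exact sequence
\[
0\to\tilde H_{k-1}(\Delta_d(f_0))\to\tilde H_{k-1}(\Delta_d(f))\to\tilde H_{k-2}(\Delta_d(f_1))\to0 .
\]
\end{lemma}

\begin{proof}
The complexes $\Delta_d(f_0)$ and $\Delta_d(f_1)$ are the deletion and the link of $j$. If $F$ is in the link, then $F\cup\{i\}$ is in the deletion. This is clear if $i\in F$, and follows from the hypothesis otherwise. So the inclusion of the link in the deletion factors through a cone, and is zero on reduced homology. Up to sign, this inclusion induces the connecting map in the long exact sequence of the pair $(\Delta_d(f),\Delta_d(f_0))$.
\end{proof}

\begin{proposition}\label{prop:optimal}
Let $W\neq\emptyset$, and let $f:2^W\to\Z$ be order-reversing with the exchange property. There is an acyclic matching $M(f)$ on $2^W$, with no critical sets, whose restriction to $\Delta_d(f)$ is optimal for every $d$.
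\end{proposition}

\begin{proof}
If $|W|=1$, match $\emptyset$ with $W$. Then $\Delta_d(f)$ is void, $\{\emptyset\}$, or a point, and the restriction is optimal in each case.

If $|W|\ge2$, choose an exchange pair, name it as in Lemma~\ref{lem:split}, and split at $j$. By induction we have $M(f_0)$ and $M(f_1)$. Use the first on the sets without $j$ and the second on the sets with $j$. The union is acyclic by (F3). Its critical faces in $\Delta_d(f)$ are those of $\Delta_d(f_0)$ together with the sets $F+j$ for $F$ critical in $\Delta_d(f_1)$. Lemma~\ref{lem:split} shows that the homology is free of the required rank.
\end{proof}

\section{Distance-hereditary graphs have exchange pairs}

We want the exchange property for $F\mapsto\nu(a-\one_F)$. When two adjacent twins are merged, the edge between them can absorb an even amount of their weight. We therefore let each vertex have a whole progression of allowed degrees, and use the deficiency of Lov\'asz's general factor problem \cite{L}.

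\begin{definition}
For $m\in\Z$ and $\rho\in\N$, let
\[
J(m,\rho)=\{m-\rho,\ m-\rho+2,\ \ldots,\ m+\rho\}.
\]
For $m\in\Z^V$ and $\rho\in\N^V$, write $J_v=J(m_v,\rho_v)$ and define
\[
\delta_G(m,\rho)=\min_{\omega\in\N^{E(G)}}\ \sum_{v\in V}\dist(\omega(v),J_v).
\]
The ends of $J_v$ are $l_v=m_v-\rho_v$ and $h_v=m_v+\rho_v$.
\end{definition}

Suppose that $\omega(v)>\max(h_v,0)$. Lowering $\omega$ by one on an edge at $v$ lowers the term of $v$ by one, and raises one other term by at most one. So the minimum is attained with $\omega(v)\le\max(h_v,0)$ for all $v$. This gives
\begin{align}
\delta_G(b,0)&=|b|-2\nu(b)&&\text{for } b\in\N^V,\label{eq:nu}\\
\delta_G(m,\rho)&=-h_v+\delta_{G-v}(m,\rho)&&\text{if } h_v\le0.\label{eq:delete}
\end{align}
If $h_v\ge0$ and $J_v$ contains a negative number, then it also contains $0$ or $1$. Hence
\begin{equation}\label{eq:trim}
\dist(k,J_v)=\dist(k,J_v\cap\N)\qquad\text{if } h_v\ge0 \text{ and } k\in\N .
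\end{equation}

\begin{definition}\label{def:deficiency}
A \emph{deficiency function} on $G$ with ground set $W$ is a function
\[
g(F)=c(F)+\delta_G(m(F),\rho(F)),\qquad F\subseteq W,
\]
where
\[
(c,m,\rho)(F)=(c,m,\rho)(\emptyset)+\sum_{i\in F}e_i,
\]
each $e_i$ is plus or minus a coordinate vector of $\Z\times\Z^V\times\Z^V$, and $\rho(F)\ge0$ for all $F$. The vertex $v$ \emph{carries} the element $i$ if $e_i$ changes $m_v$ or $\rho_v$. The element is a \emph{right shift} at $v$ if it raises $m_v$, and a \emph{left shift} if it lowers $m_v$.
\end{definition}

Minors of deficiency functions on $G$ are again deficiency functions on $G$.

\begin{lemma}\label{lem:ordinary}
If $G$ is distance-hereditary and $|W|\ge2$, then every deficiency function on $G$ with ground set $W$ has an exchange pair.
\end{lemma}

\begin{proof}
Let $g$ be a counterexample on a graph with as few vertices as possible. Whenever two elements $i,j$ are compared, $F$ denotes an arbitrary subset of $W\setminus\{i,j\}$.

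\medskip\noindent
I. \emph{The position of the elements.} The following hold for every presentation of $g$ as in Definition~\ref{def:deficiency}.
\begin{itemize}
\item[(a)] No element changes $c$. In particular $V\ne\emptyset$.
\item[(b)] A vertex carries either at most one element, or exactly two, one left and one right shift. In the second case we call it \emph{double}.
\item[(c)] There is no edge $uv$ with a right shift at $u$ and a left shift at $v$.
\end{itemize}
Adding one element to a set changes $g$ by at most one. An element that changes $c$ always adds $1$ or always adds $-1$, so it forms an exchange pair with any other element. This proves (a).

For (b), note that
\[
J(m,\rho-1)\subseteq J(m\pm1,\rho)\subseteq J(m,\rho+1).
\]
If $v$ carries $i$ and $j$, and these are not opposite shifts, then one of $J_v(F+i)$ and $J_v(F+j)$ contains the other, in a direction independent of $F$. Enlarging $J_v$ cannot increase $\delta_G$, so $i,j$ would be an exchange pair.

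For (c), let $i$ be a right shift at $u$ and $j$ a left shift at $v$. If $\omega'$ is $\omega$ raised by one on $uv$, then $\omega'$ has the same sum of distances for $F+i$ as $\omega$ has for $F+j$. Thus $g(F+i)\le g(F+j)$, and again we would have an exchange pair.

\medskip\noindent
II. \emph{We may assume that $J_v(F)\subseteq\N$ for all $v$ and all $F\subseteq W$.}

Suppose that $h_v$ takes a negative value. By (b), either $h_v\le0$ throughout, or $v$ is double and $h_v(\emptyset)=0$. In the first case \eqref{eq:delete} presents $g$ as a deficiency function on $G-v$, with $c$ replaced by $c-m_v-\rho_v$. This contradicts minimality. In the second case let $i$ be the right and $j$ the left shift at $v$. Then \eqref{eq:delete} gives $g(F+j)=g(F)+1\ge g(F+i)$, an exchange pair. Hence $h_v\ge0$ throughout.

Suppose next that $l_v$ takes a negative value. By (b), $l_v\le1$ throughout. So
\[
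J_v\cap\N=\{\pi,\pi+2,\ldots,h_v\},
\]
where $\pi\in\{0,1\}$ has the parity of $h_v$. By \eqref{eq:trim} we may use this set in place of $J_v$. If $v$ were double, the set for the right shift would contain the set for the left shift, giving an exchange pair. So $v$ carries at most one element. Such an element changes both $\pi$ and $h_v$ by $\pm1$. It therefore changes exactly one of the new parameters $(h_v+\pi)/2$ and $(h_v-\pi)/2$, and by $\pm1$. We have another presentation of $g$, now with $J_v\subseteq\N$. Do this at every vertex where it is needed.

\medskip\noindent
III. \emph{The graph has no isolated vertex, no leaf and no nonadjacent twins.}

In each case we rewrite $g$ on $G-u$ for some vertex $u$. Each old parameter will enter exactly one new parameter, with coefficient $\pm1$, and the new $\rho$ will be nonnegative. So the result is a deficiency function, contradicting minimality.

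An isolated vertex $u$ contributes $l_u=m_u-\rho_u$, which we add to $c$.

Let $u$ be a leaf with neighbor $v$. Let $t$ be the weight of $uv$, and $k$ the total weight of the other edges at $v$. For $p\in J_u$ and $q\in J_v$,
\[
\min_{t\in\N}\ \bigl(|t-p|+|k+t-q|\bigr)=|k-(q-p)|,
\]
by the triangle inequality and the choice $t=p$. The differences $q-p$ form $J(m_v-m_u,\rho_u+\rho_v)$. So we may delete $u$ and put this progression at $v$.

Let $u,v$ be nonadjacent twins. Moving the weight of each edge $ux$ to $vx$ gives a weighting of $G-u$. Conversely, if a weighting of $G-u$ has degree $k$ at $v$, then it arises in this way with $(\omega(u),\omega(v))=(k_1,k_2)$ for any $k_1,k_2\in\N$ with sum $k$. For $p,q\in\N$,
\begin{equation}\label{eq:twins}
\min_{k_1+k_2=k}\ \bigl(|k_1-p|+|k_2-q|\bigr)=|k-(p+q)| .
\end{equation}
So we may delete $u$ and put $J(m_u+m_v,\rho_u+\rho_v)$ at $v$.

\medskip\noindent
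IV. \emph{Adjacent twins.}

Since $G$ is nonempty and distance-hereditary, it must have adjacent twins $u,v$. Merge their other edges as in III, and let $t$ be the weight of $uv$. For given $k$, the least contribution of $u$ and $v$ is the minimum of
\[
|k_1+t-p|+|k_2+t-q|
\]
over $p\in J_u$, $q\in J_v$ and $t,k_1,k_2\in\N$ with $k_1+k_2=k$. If $t>\min(p,q)$, lowering $t$ does not increase this sum. So we may assume $t\le\min(p,q)$, and by \eqref{eq:twins} the minimum is $\dist(k,U)$, where
\[
U=\bigcup_{p\in J_u,\ q\in J_v}\{|p-q|,\ |p-q|+2,\ \ldots,\ p+q\}.
\]
Put
\[
J'=J\bigl(\max(m_u,m_v),\ \min(m_u,m_v)+\rho_u+\rho_v\bigr).
\]
Its second parameter is nonnegative by II, and its ends are
\[
|m_u-m_v|-\rho_u-\rho_v\qquad\text{and}\qquad h_u+h_v .
\]
We claim that $U=J'\cap\N$. The two sets have the same parity and the same largest element. They also have the same least element, since $p-q$ runs through $J(m_u-m_v,\rho_u+\rho_v)$. A pair $p,q$ minimizing $|p-q|$ supplies all elements of $J'\cap\N$ up to its own sum. The sums of all pairs form a progression of step two ending at $h_u+h_v$, and they supply the rest. This proves the claim. By \eqref{eq:trim} we may delete $u$ and put $J'$ at $v$.

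If $m_u\le m_v$ throughout, or $m_v\le m_u$ throughout, this presents $g$ as a deficiency function on $G-u$, a contradiction. So $m_u-m_v$ takes both positive and negative values, which requires at least two shifts at $u$ and $v$ together. By (b) and (c) there are exactly two, say $i$ and $j$. They are either opposite shifts at one vertex, or shifts in the same direction at the two vertices. In both cases they move $m_u-m_v$ in opposite directions, and hence $m_u(\emptyset)=m_v(\emptyset)$.

Now $J'(F+i)$ and $J'(F+j)$ have the same lower end $1-\rho_u(F)-\rho_v(F)$, and the difference of their upper ends does not depend on $F$. So one contains the other, in a direction independent of $F$. Thus $i,j$ is an exchange pair, which is the final contradiction.
\end{proof}

The symbolic powers are easier, because there is no parity. For $m\in\Z^V$ let
\[
\sigma_G(m)=\max\Bigl\{\sum_{v} s_vm_v \Bigm| s\in\{\pm1\}^V,\ s_u+s_v\le0\text{ for all }uv\in E(G)\Bigr\}.
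\]
The condition on $s$ says that the vertices with $s_v=-1$ form a cover. Therefore
\begin{equation}\label{eq:tau}
\sigma_G(b)=|b|-2\tau(b)\qquad\text{for } b\in\N^V .
\end{equation}

\begin{lemma}\label{lem:symbolic}
Let $G$ be distance-hereditary and $|W|\ge2$. Let
\[
g(F)=c(F)+\sigma_G(m(F)),
\]
where each element of $W$ adds plus or minus a coordinate vector to $(c,m)\in\Z\times\Z^V$. Then $g$ has an exchange pair.
\end{lemma}

\begin{proof}
Take a counterexample with as few vertices as possible, and follow the previous proof. Statement (a) holds for the same reason. Statement (b) holds because two equal shifts at a vertex form an exchange pair. Statement (c) holds because a right shift at $u$ adds $s_u$ to the sum, a left shift at a neighbor $v$ adds $-s_v$, and $s_u\le-s_v$.

If $m_v\le0$, we may take $s_v=-1$, so $\sigma_G(m)=-m_v+\sigma_{G-v}(m)$. With this in place of \eqref{eq:delete}, the argument for $h_v\ge0$ in II shows that $m_v\ge0$ throughout, for all $v$.

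We can then choose a maximizing $s$ as follows. For an isolated vertex $u$ take $s_u=1$, which adds $m_u$ to $c$. For a leaf $u$ with neighbor $v$ take $s_u=-s_v$, which replaces $m_v$ by $m_v-m_u$. For nonadjacent twins take $s_u=s_v$, which replaces $m_v$ by $m_u+m_v$. Each case presents $g$ on $G-u$, so $G$ has adjacent twins $u,v$.

Their contribution is $-m_u-m_v$ if both signs are negative, and at best $|m_u-m_v|$ otherwise. So we may delete $u$, replace $m_v$ by $\max(m_u,m_v)$, and subtract $\min(m_u,m_v)$ from $c$. By minimality, $m_u-m_v$ takes both signs. As in IV, there are exactly two shifts $i,j$ at $u$ and $v$, and $|m_u-m_v|=1$ at both $F+i$ and $F+j$. The values of $-m_u-m_v$ at these two sets differ by a constant. Hence $i,j$ is an exchange pair.
\end{proof}

\section{Minimal cellular resolutions of $I_G^d$ and $I_G^{(d)}$}

\begin{theorem}\label{thm:main}
Let $G$ be a distance-hereditary graph with at least one edge, let $d\ge1$, and let $I$ be $I_G^d$ or $I_G^{(d)}$. There is a labeled CW-complex that supports a minimal free resolution of $I$ over every field. In particular, the multigraded Betti numbers of $I$ do not depend on the field.
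\end{theorem}

\begin{proof}
Let $I=I_G^d$. The complex $K^0(I)$ is void, so fix $a\neq0$. On the subsets of $\supp a$ define the order-reversing function $f^a(F)=\nu(a-\one_F)$. Then $K^a(I)=\Delta_d(f^a)$. By \eqref{eq:nu},
\[
|a|-|F|-2f^a(F)=\delta_G(a-\one_F,0).
\]
The right side is a deficiency function in which all elements are left shifts. It has the exchange property by Lemma~\ref{lem:ordinary}. Exchange pairs only compare sets of equal size, so $f^a$ has the exchange property too. Proposition~\ref{prop:optimal} gives an optimal matching on $K^a(I)$, and Proposition~\ref{prop:cubes} gives the complex.

For $I=I_G^{(d)}$, use $\tau$, \eqref{eq:tau} and Lemma~\ref{lem:symbolic} in the same way.
\end{proof}

\begin{remark}
The matchings $M(f^a)$ do not depend on $d$, so one matching on the grid serves all ordinary powers, and another serves all symbolic powers. The cells of the minimal resolution of $I_G^d$ are indexed by the pairs $(a,F)$ such that $f^a(F)=d$ and $f^a$ takes the value $d-1$ on the partner of $F$. The proofs of Lemmas~\ref{lem:ordinary} and~\ref{lem:symbolic} find the exchange pairs by removing one vertex at a time.
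\end{remark}

\begin{remark}
The theorem does not extend to all bipartite graphs, where the Betti numbers of $I_G$ can depend on the field \cite{DK}. Its symbolic part does not extend to all chordal graphs either. To see this, let $\Sigma$ be a simplicial complex with minimal nonfaces $N_1,\ldots,N_d$. Form $G$ from the vertices of $\Sigma$ and a clique $K=\{v_1,\ldots,v_d\}$ by joining $v_j$ to $N_j$. The vertex covers are the sets containing $K$ or some $(K\setminus\{v_j\})\cup N_j$. It follows that $K^{\one_V}(I_G^{(d)})=\Sigma$, and $\Sigma$ may be a real projective plane.

Cycles of length at least five are not decided by our method, since $f^{\one_V}$ has no exchange pair for them.
\end{remark}

\section{The Betti numbers of powers of forests}

Let $G$ be a forest with at least one edge. Choose a root in each component and order the children of each vertex. For $b\in\N^V$ define, starting from the leaves,
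\[
R_v=\sum_{u\text{ a child of }v}r_u,\qquad t_v=b_v-R_v,\qquad r_v=\max(t_v,0).
\]
Compute $\delta_G(b,0)$ by removing children before parents. When $v$ is reached, its progression is $\{t_v\}$. Use \eqref{eq:delete} if $t_v\le0$. Otherwise use the reduction for a leaf or an isolated vertex in Lemma~\ref{lem:ordinary}, which needs nonnegativity only at the removed vertex. The result is
\begin{equation}\label{eq:greedy}
|b|-2\nu(b)=\sum_{v}\max(-t_v,0)+\sum_{v\text{ a root}}r_v .
\end{equation}
Since $\min(b_v,R_v)=b_v-r_v=R_v-\max(-t_v,0)$, this is equivalent to the usual greedy formula $\nu(b)=\sum_v\min(b_v,R_v)$.

\begin{definition}
Let $a\in\N^V$, $F\subseteq\supp a$ and $b=a-\one_F$. Put $\epsilon_v=1$ for $v\in F$ and $\epsilon_v=0$ otherwise. We define \emph{open} vertices, starting from the leaves. If $v$ has an open child, let $v^*$ be the first one and put $\epsilon^*_v=\epsilon_{v^*}$. Otherwise put $\epsilon_v^*=0$. The vertex $v$ is open if
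\[
\mu_v=a_v-R_v-\epsilon_v^*
\]
is positive. The pair $(a,F)$ is \emph{admissible} if no root is open, and $\mu_v\ge\epsilon_v$ for every $v$ with an open child.
\end{definition}

Let $\alpha_{i,a}(d)$ be the number of admissible pairs $(a,F)$ with $|F|=i$ and $\nu(a-\one_F)=d$.

\begin{theorem}\label{thm:count}
For every forest $G$ and all $d\ge0$,
\[
\beta_{i,a}(I_G^d)+\beta_{i-1,a}(I_G^{d+1})=\alpha_{i,a}(d).
\]
Consequently $\beta_{i,a}(I_G^d)=\sum_{k=0}^i(-1)^k\alpha_{i-k,a}(d+k)$.
\end{theorem}

\begin{proof}
Fix $a$. For a minor $f$ of $f^a$ with nonempty ground set, put
\[
\chi(f)=(1+y/z)\sum_{k,d}\dim\tilde H_{k-1}(\Delta_d(f);\mathbf{k})\,y^kz^d .
\]
For empty ground set put $\chi(f)=z^{f(\emptyset)}$. By \eqref{eq:koszul}, we must show that $\chi(f^a)$ is the sum of $y^{|F|}z^{f^a(F)}$ over the admissible pairs $(a,F)$.

Adding a vertex to $F$ either lowers $f$ by one and raises \eqref{eq:greedy} by one, or preserves $f$ and lowers \eqref{eq:greedy} by one. There are two rules.
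\begin{itemize}
\item[(A)] Splitting at $j$ gives $\chi(f)=\chi(f_0)+y\chi(f_1)$ if some $i$ satisfies the hypothesis of Lemma~\ref{lem:split}, or if adding $j$ always lowers $f$.
\item[(B)] If adding some vertex always preserves $f$, then $\chi(f)=0$.
\end{itemize}
The first case of (A) is Lemma~\ref{lem:split}. The second is contained in the first unless $j$ is the only element, and then it is immediate. In (B) each $\Delta_d(f)$ is void or a cone.

We split repeatedly by (A) and discard minors by (B). A \emph{branch} is one of the resulting minors, and the vertices in its ground set are \emph{free}. We process children before parents. We show that just after $v$ is processed, every remaining branch has these properties:
\begin{itemize}
\item[(i)] $\mu_u$ and $\max(-t_u,0)$ are constant for all $u$ in the subtree of $v$;
\item[(ii)] the free vertices in that subtree are $v$, if it is open, and $v^*$, if it exists;
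\item[(iii)] $r_v=\mu_v+\epsilon_v^*-\epsilon_v$ if $v$ is open, and $r_v=\epsilon_v^*$ otherwise.
\end{itemize}
We also show that the sets discarded at $v$ are exactly those for which $v^*$ exists and $\mu_v<\epsilon_v$.

Assume (i)--(iii) for the children of $v$. The free vertices in the subtree of $v$ then affect \eqref{eq:greedy} only through $t_v$. Adding an open child raises $t_v$ by one. Adding $u^*$ for a child $u$, or adding $v$ itself, lowers $t_v$ by one.

Suppose that $a_v=0$. Then $v$ is neither free nor open, and $t_v\le0$ throughout. If $v^*$ exists, adding it always lowers \eqref{eq:greedy}, and we discard the branch. In this case $\mu_v\le-r_{v^*}-\epsilon_{v^*}\le-\mu_{v^*}<0$, as required. Otherwise, adding any free vertex of the subtree always raises \eqref{eq:greedy}, and we split at all of them.

Suppose that $a_v>0$. Two vertices with the same effect on $t_v$ satisfy the hypothesis of Lemma~\ref{lem:split} with equality. So we can split at each $u^*$, taking $i=v$, and at each open child other than $v^*$, taking $i=v^*$. Now $\mu_v$ is constant on each branch, and $t_v=\mu_v+\epsilon^*_v-\epsilon_v$. There are four cases.
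\begin{itemize}
\item If $\mu_v\ge1$, then $v$ is open and $t_v\ge0$. We keep the branch.
\item If $\mu_v\le0$ and there is no open child, then adding $v$ always raises \eqref{eq:greedy}. We split at $v$.
\item If $\mu_v<0$ and $v^*$ exists, then $t_v\le0$ and adding $v^*$ always lowers \eqref{eq:greedy}. We discard the branch.
\item If $\mu_v=0$ and $v^*$ exists, then $f(F+v)=f(F)-1\le f(F+v^*)$ for all $F$ avoiding both. We split at $v$. On the branch containing $v$ we have $t_v=\epsilon_v^*-1$, and we discard it by (B). On the other branch $t_v=\epsilon_v^*$, and we keep it.
\end{itemize}
In every case the claims hold for $v$.

Finally, a root $v$ also contributes $r_v$ to \eqref{eq:greedy}. If it is open, adding $v$ always lowers this term, and we discard the branch. If not, adding $v^*$ always raises the term, and we split at $v^*$ when it exists. No free vertices are left, and the remaining branches are the admissible sets.
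\end{proof}

The admissible pairs for all $a$ and $d$ can be summed in one pass through the forest. For each vertex $v$ define rational functions of $w$, with coefficients depending on $x,y,z$, as follows. Products run over the children $u$ of $v$.
\begin{align*}
P_v(w)&=\prod_uB_u(w),\\
L_v(w)&=\frac{\prod_u\bigl(B_u(w)+(1+y/w)A_u(w)\bigr)-P_v(w)}{1+y/w},\\
C_v(w)&=(1+yw/z)\,L_v(x_vz),\\
A_v(w)&=\frac{x_vw}{1-x_vw}\bigl(C_v(w)+P_v(x_vz)\bigr),\\
B_v(w)&=C_v(w)+P_v(1)+\frac{x_v(y+z)}{1-x_vz}\bigl(P_v(1)-P_v(x_vz)\bigr).
\end{align*}
A vertex without children has $A_v=x_vw/(1-x_vw)$ and $B_v=1$.

\begin{theorem}\label{thm:series}
For every forest $G$,
\[
\sum_{d\ge1}\sum_{i,a}\beta_{i,a}(I_G^d)\,x^ay^iz^d=\frac{z}{y+z}\Bigl(\prod_{v\text{ a root}}B_v(1)-1\Bigr).
\]
\end{theorem}

\begin{proof}
We work with power series in the $x_v$. Consider the pairs $(a,F)$ on the subtree of $v$ that satisfy $\mu_u\ge\epsilon_u$ at each vertex $u$ with an open child. Give such a pair the weight $x^ay^{|F|}z^{\nu(b)}w^{r_v}$, with $\nu$ computed in the subtree. We claim that $B_v$ counts the pairs with $v$ not open, and that $A_v$ counts those with $v$ open and $v\notin F$. Adding an open $v$ to $F$ lowers $r_v$ by one and preserves $\nu$, so all pairs with $v$ open then have total weight $(1+y/w)A_v$.

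Assume the claim for the children. Then $P_v$ counts the choices below $v$ with no open child, and $L_v$ counts those where $v^*$ exists and is not in $F$. In both, the exponent $q$ of $w$ is $R_v$. Passing to $v$ adds $\min(b_v,R_v)$ to $\nu$.

For a term of $L_v$, we may add $v^*$ to $F$ or not, and $\mu_v=a_v-q$ either way. With $v\notin F$ and $\mu_v\ge0$, the two choices together replace $w^q$ by
\[
(x_vz)^q(x_vw)^{\mu_v}(1+yw/z).
\]
The value $\mu_v=0$, which forces $v\notin F$, contributes $C_v$ to $B_v$. The positive values give the first term of $A_v$.

For a term of $P_v$, a value $a_v>q$ makes $v$ open and replaces $w^q$ by $(x_vz)^q(x_vw)^{a_v-q}$. This gives the second term of $A_v$. The value $a_v=0$ replaces $w^q$ by $1$, and a value $1\le a_v\le q$ replaces it by $(1+y/z)(x_vz)^{a_v}$. These give the last two terms of $B_v$, and the claim follows.

So the product over the roots counts all admissible pairs. By Theorem~\ref{thm:count}, it equals $1$ plus $(1+y/z)$ times the series in the statement.
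\end{proof}

For example, let $G$ be the star with $n$ edges, each subdivided once, and root it at the center. Set all $x_v=1$, $p=(1+yz)/(1-z)$ and $q=(1+y)/(1-z)$. Each child $u$ of the center has $B_u(1)=q$, $B_u(z)=p$ and $A_u(z)=pz/(1-z)$. The total Betti numbers are therefore given by
\[
\sum_{d\ge1}\sum_i\beta_i(I_G^d)\,y^iz^d=\frac{z}{y+z}\bigl(p^nq^n+q^{n+1}-p^nq-1\bigr).
\]
For $n=2$ the graph is the path on five vertices, and $I_G^2$ has Betti numbers $10,14,5$, in agreement with \cite{EN}. For $n=3$ the Betti numbers of $I_G^2$ are $21,43,30,7$.

\end{document}
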